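# Kawai's theorem for orbifolds from a Taylor polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kawai and Takhtajan that monodromy pulls Goldman's symplectic form back to $i$ times the canonical form on the cotangent bundle of Teichmüller space. Cone points and cusps are allowed. We replace the variation of the developing map by its second-order Taylor polynomial. The comparison of the two forms then reduces to a pointwise identity and one application of Stokes' theorem.

## 1. The theorem and its earlier proofs

Let $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$ be any cofinite Fuchsian group, and let $\mathcal T$ be its Teichmüller space. Write $\mathbb H$ and $\mathbb H^*$ for the upper and lower half-planes. For $[\mu]\in\mathcal T$, let $w^\mu$ be the quasiconformal map fixing $0,1,\infty$ with dilatation $\mu$ on $\mathbb H$ and $0$ on $\mathbb H^*$.

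A covector at $[\mu]$ is a cusp form $q$ of weight $4$ on $w^\mu(\mathbb H)$ for the group $\Gamma^\mu=w^\mu\Gamma (w^\mu)^{-1}$. It pairs with a Beltrami differential $\nu$ by the integral of $q\nu\,dx\,dy$ over a fundamental domain. The canonical symplectic form of $T^*\mathcal T$ is $\omega=\sum dp_l\wedge dt_l$, where the $t_l$ are holomorphic coordinates on $\mathcal T$ and $q=\sum p_l\,dt_l$.

Let $\mathcal K$ be the variety of conjugacy classes of irreducible representations $\Gamma\to\mathrm{PSL}_2(\mathbb C)$ that preserve the traces of the elliptic and parabolic generators. It carries Goldman's form $\omega_G$, recalled in §2. The monodromy of the Schwarzian equation $\mathcal S(f)=q$ defines a holomorphic map $\mathcal Q:T^*\mathcal T\to\mathcal K$.

**Theorem** (Takhtajan [T1, Theorem 1]). *On all of $T^*\mathcal T$,*
$$\omega=-i\,\mathcal Q^*\omega_G .$$

### Earlier proofs

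Kawai [K] proved the theorem for closed surfaces. The shortest proof I know in that case is Loustau's [L]. It applies analytic continuation to two substantial theorems: Goldman's identification of $\omega_G$ with the Weil–Petersson form [G], and McMullen's formula for a primitive of that form [M].

Also for closed surfaces, Bertola, Korotkin and Norton [BKN] proved the analogue for the Bergman projective connection, and Sanders [S] extended the theorem to opers. Arés-Gastesi and Biswas [AGB] treated compact orbifolds by applying Kawai's theorem to a finite cover.

The only proof I know in the generality above is Takhtajan's [T1]. It develops the calculus of the operator $\partial^3+2q\partial+q'$ and of an associated bilinear form. It then integrates by parts twice and evaluates the resulting sum over the vertices of a polygon using Weil's dual generators. The computation is made over the base point of $\mathcal T$. Moving the base point changes $\mathcal Q$, and the fact that this does not affect the result amounts to quasi-Fuchsian reciprocity (see [L] and the introduction of [T2]).

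### What is new

The contribution is the proof in §§3–4. It treats all signatures and all points of $T^*\mathcal T$ at once. It needs no operator calculus, second integration by parts, dual generators or harmonic Beltrami differentials.

Beyond elementary analysis, it uses only the definition of $\omega_G$ and the standard holomorphic charts of $T^*\mathcal T$. In particular it does not use the theorems of Goldman and McMullen, quasi-Fuchsian reciprocity, or even the closedness of $\omega_G$. Goldman's theorem is recovered in §5.

The ingredients have precedents.

- The identification of $2$-jets of vector fields with $\mathfrak{sl}_2$ is classical; see Hubbard [H], Bromberg [Br] and Biswas [Bi]. Biswas uses it to give a residue formula for $\omega_G$ on closed surfaces. It is the infinitesimal form of Thurston's osculating Möbius map [D].
- The pairing of a variation of the Schwarzian with a variation of the Beltrami coefficient is familiar in mathematical physics; see for example [LO].
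- Step 4 below is Riemann's proof of the bilinear relations; compare [T2] for vector bundles.
- The use of both components of a quasi-Fuchsian group is in the spirit of Kerckhoff's argument recorded in [L].

## 2. Conventions

**The Lie algebra.** Let $\mathfrak g$ be the space of vector fields $P(Z)\partial_Z$ on $\mathbb P^1$, where $P$ is a polynomial of degree at most $2$. Möbius maps act on $\mathfrak g$ by push-forward. They preserve the trace form
$$\langle P,\tilde P\rangle=-\tfrac12\,(P''\tilde P-P'\tilde P'+P\tilde P'').$$
The right side does not depend on $Z$. Evaluating it at $Z=\xi$ gives
$$\langle (Z-\xi)^2,P\rangle=-P(\xi). \tag{1}$$

**The Schwarzian.** For a smooth map $h$ with $h_z\ne0$, put $\mathcal S(h)=h_{zzz}/h_z-\frac32(h_{zz}/h_z)^2$. If either $h$ or $k$ is holomorphic, then $(h\circ k)_z=(h_z\circ k)\,k_z$. The usual computation therefore gives
$$\mathcal S(h\circ k)=(\mathcal S(h)\circ k)\,k_z^2+\mathcal S(k). \tag{2}$$

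**The polygon.** Take standard generators $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r$ of $\Gamma$, where each $c_j$ is elliptic or parabolic with fixed point $z_j$. Put
$$R_0=1,\qquad R_k=R_{k-1}a_kb_ka_k^{-1}b_k^{-1},\qquad R_{g+j}=R_{g+j-1}c_j,$$
so that the relation is $R_{g+r}=1$.

Cut the orbifold along the arcs dual to the generating loops, one arc crossing each loop. This gives the classical fundamental polygon $F$ whose sides are paired by the generators $\sigma$ themselves:
$$\partial F=\sum_\sigma\,(e_\sigma-\sigma^{-1}e_\sigma). \tag{3}$$
For a suitable vertex $z_0$, the sides have the endpoints shown below. The last column defines elements $\delta_\sigma\in\mathbb Z[\Gamma]$.

| $\sigma$ | $e_\sigma$ starts at | $e_\sigma$ ends at | $\delta_\sigma$ |
|---|---|---|---|
| $a_k$ | $(R_kb_k)^{-1}z_0$ | $R_{k-1}^{-1}z_0$ | $R_{k-1}^{-1}-(R_kb_k)^{-1}$ |
| $b_k$ | $R_k^{-1}z_0$ | $(R_{k-1}a_k)^{-1}z_0$ | $(R_{k-1}a_k)^{-1}-R_k^{-1}$ |
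| $c_j$ | $z_j$ | $R_{g+j-1}^{-1}z_0$ | $R_{g+j-1}^{-1}$ |

We orient the generators as in [T1], so that the intersection number $a_k\cdot b_k$ is $+1$ and (3) is the counterclockwise boundary of $F\subset\mathbb H$.

**Goldman's form.** A dot denotes $\partial/\partial\varepsilon$ at $\varepsilon=0$. The tangent vector to a family of representations $\rho_\varepsilon$ with $\rho_0=\rho$ is the class of the cocycle $\chi(\gamma)=\dot\rho(\gamma)\circ\rho(\gamma)^{-1}\in\mathfrak g$. We extend $\chi$ linearly to $\mathbb Z[\Gamma]$. Cocycles tangent to $\mathcal K$ are *parabolic*: $\chi(c_j)=\rho(c_j)P_j-P_j$ for some $P_j\in\mathfrak g$.

The element $\delta_\sigma$ is the Fox derivative $\partial R_{g+r}/\partial\sigma$ with each group element inverted. Thus the definition of Goldman's form on parabolic cohomology classes ([G], [GHJW]; we follow [T1, §2.4]) reads
$$\omega_G(\chi_1,\chi_2)=-\sum_\sigma\langle\chi_1(\delta_\sigma),\chi_2(\sigma)\rangle-\sum_j\langle P_{1j},\chi_2(c_j)\rangle. \tag{4}$$
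In [T1] the last summand is written $\langle\chi_1(c_j^{-1}),P_{2j}\rangle$. The two agree because
$$\langle\rho(c_j)^{-1}P_{1j}-P_{1j},\,P_{2j}\rangle=\langle P_{1j},\,\rho(c_j)P_{2j}-P_{2j}\rangle .$$

## 3. A bilinear relation

Fix any $[\mu]\in\mathcal T$. Put $\Omega=w^\mu(\mathbb H)$ and $\Omega^*=w^\mu(\mathbb H^*)$, and let $\Gamma$ act on both through $\Gamma^\mu$. Let $D$ be either domain.

A *cusp coordinate* is a Möbius coordinate $z=x+iy$ in which a given cusp is $\infty$, its stabilizer is generated by $z\mapsto z+1$, and $D$ contains a half-plane $y>Y$. Such a coordinate exists because the curve $\partial D$, being periodic, lies in a horizontal strip.

Choose the polygon $F$ in $D$ with piecewise smooth sides that are vertical near the cusps in cusp coordinates. The orientation given by (3) is the complex orientation for $D=\Omega$ and the opposite one for $D=\Omega^*$.

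**Definition.** A *deformation on $D$* is a smooth family of maps $h_\varepsilon:D\to\mathbb P^1$ together with representations $\rho_\varepsilon$ of $\Gamma$, both holomorphic in a small complex parameter $\varepsilon$, such that:

- **(i)** $h_\varepsilon\circ\gamma=\rho_\varepsilon(\gamma)\circ h_\varepsilon$ for all $\gamma\in\Gamma$, and $f=h_0$ is locally biholomorphic.
- **(ii)** In each cusp coordinate there is a half-plane $y>Y$ on which every $h_\varepsilon$ is locally biholomorphic, and $\mathcal S(h_\varepsilon)\to0$ as $y\to\infty$ for each $\varepsilon$.

A deformation determines the cocycle $\chi$ of $\rho_\varepsilon$ and the two functions
$$\varphi=\partial_\varepsilon\mathcal S(h_\varepsilon)\big|_{\varepsilon=0},\qquad \nu=\dot h_{\bar z}/f'.$$
These are the variations of the Schwarzian and of the dilatation. By (ii), $\nu$ vanishes near the cusps.

**Proposition.** *For two deformations on $D$ with the same $f$, the cocycles are parabolic and*
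$$\omega_G(\chi_1,\chi_2)=\pm\, i\iint_F(\varphi_1\nu_2-\varphi_2\nu_1)\,dx\,dy,$$
*with the sign $+$ for $D=\Omega$ and $-$ for $D=\Omega^*$.*

*Proof.* **Step 1: the Taylor polynomial.** Consider one deformation. Invert $f$ near a point $z\in D$. Then $U=\dot h\circ f^{-1}$ is a smooth vector field on $\mathbb P^1$ near $\xi=f(z)$. Let $s(z)\in\mathfrak g$ be the unique field that has the same $\partial_\xi$-derivatives of orders $0,1,2$ at $\xi$ as $U$. This condition is independent of the holomorphic coordinate on $\mathbb P^1$, so it defines a smooth map $s:D\to\mathfrak g$. Where $\xi\neq\infty$,
$$s(z)=U(\xi)+U_\xi(\xi)\,(Z-\xi)+\tfrac12U_{\xi\xi}(\xi)\,(Z-\xi)^2 .$$

Differentiating (i) in $\varepsilon$ shows that the field $U$ attached to $\gamma z$ is $\rho(\gamma)_*U+\chi(\gamma)$. Hence
$$s(\gamma z)=\rho(\gamma)s(z)+\chi(\gamma). \tag{5}$$

**Step 2: the pointwise identity.** We compute away from the poles of $f$; the resulting identities extend by continuity. The derivative of a Taylor polynomial telescopes:
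$$s_z=\tfrac12\,f'\,U_{\xi\xi\xi}\,(Z-\xi)^2 .$$
The map $h_\varepsilon\circ f^{-1}=\mathrm{id}+\varepsilon U+O(\varepsilon^2)$ has Schwarzian $\varepsilon U_{\xi\xi\xi}+O(\varepsilon^2)$. So (2) gives $\varphi=f'^2\,U_{\xi\xi\xi}$, and (1) gives
$$\langle s_z,P\rangle=-\tfrac12\,\varphi\,\frac{P(f)}{f'}\qquad\text{for all }P\in\mathfrak g. \tag{6}$$

The value of the polynomial $s(z)$ at $Z=f(z)$ is $\dot h(z)$. Since $f$ is holomorphic, the value of $s_{\bar z}$ there is $\dot h_{\bar z}=\nu f'$. For two deformations, (6) therefore gives $\langle (s_1)_z,(s_2)_{\bar z}\rangle=-\frac12\varphi_1\nu_2$, and likewise with the indices exchanged. As $dz\wedge d\bar z=-2i\,dx\wedge dy$, we obtain
$$\langle ds_1\wedge ds_2\rangle=i\,(\varphi_1\nu_2-\varphi_2\nu_1)\,dx\wedge dy. \tag{7}$$

**Step 3: the cusps.** In a cusp coordinate, (ii) gives $s_{\bar z}=0$ for $y>Y$. There $\mathcal S(h_\varepsilon)$ is holomorphic and periodic and tends to $0$, so it is a power series in $e^{2\pi iz}$ without constant term. The same then holds for its $\varepsilon$-derivative, so $\varphi=O(e^{-2\pi y})$.

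The function $P(f)/f'$ is a quadratic form in $f'^{-1/2}$ and $f\,f'^{-1/2}$. Both solve $\psi''=-\frac12\mathcal S(f)\psi$. Since $|\mathcal S(f)|\le2$ for large $y$, Grönwall's inequality on vertical lines shows that both are $O(e^{y})$ in $F$. By (6),
$$ds=O(e^{(2-2\pi)y})\quad\text{in }F.$$

Thus $s$ has a limit $s(z_j)$ at each cusp $z_j$ of $F$. For cusps and elliptic points alike, (5) now gives
$$\chi(c_j)=s(z_j)-\rho(c_j)s(z_j).$$
So $\chi$ is parabolic, with $P_j=-s(z_j)$.

**Step 4: Stokes' theorem.** Subtracting a constant from $s_1$ preserves $ds_1$ and changes $\chi_1$ in (5) by a coboundary. So we may assume $s_1(z_0)=0$, and then $s_1(\gamma z_0)=\chi_1(\gamma)$. By the table, $\int_{e_\sigma}ds_1$ equals $\chi_1(\delta_\sigma)$ for $\sigma=a_k,b_k$, and equals $\chi_1(\delta_\sigma)+P_{1j}$ for $\sigma=c_j$. Definition (4) thus says
$$\omega_G(\chi_1,\chi_2)=-\sum_\sigma\int_{e_\sigma}\langle ds_1,\chi_2(\sigma)\rangle .$$

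Put $\alpha=\langle ds_1,s_2\rangle$. By (5), $s\circ\sigma^{-1}=\rho(\sigma)^{-1}(s-\chi(\sigma))$, so
$$\alpha-(\sigma^{-1})^*\alpha=\langle ds_1,\chi_2(\sigma)\rangle .$$
By Step 3, $\alpha$ decays exponentially at the cusps, so Stokes' theorem applies on $F$. Using (3),
$$\omega_G(\chi_1,\chi_2)=-\int_{\partial F}\alpha=\iint_F\langle ds_1\wedge ds_2\rangle .$$
Together with (7), this proves the Proposition. $\square$

## 4. Proof of the Theorem

**Coordinates.** Choose smooth invariant Beltrami differentials $\beta_1,\dots,\beta_d$ on $\Omega$ that vanish near the cusps and represent a basis of $T_{[\mu]}\mathcal T$. This is possible because a cusp form that pairs to zero with all such differentials is zero. Extend them by zero outside $\Omega$. For small $t\in\mathbb C^d$, let $w_t$ be the quasiconformal map fixing $0,1,\infty$ with dilatation $\beta=\sum t_l\beta_l$.

We use the following standard description of the complex manifold $T^*\mathcal T$ ([A], [AB], [B], [ES], [N]).

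- The map $w_t$ is holomorphic in $t$, and smooth in $(t,z)$ for $z\in\Omega\cup\Omega^*$.
- The assignment $t\mapsto[w_t\circ w^\mu]$ is a holomorphic chart of $\mathcal T$ at $[\mu]$. With $w=w_t$, the vector $\partial/\partial t_l$ is represented by $\Big(\dfrac{\beta_l}{1-|\beta|^2}\,\dfrac{w_z}{\overline{w_z}}\Big)\circ w^{-1}$.
- A holomorphic curve in $T^*\mathcal T$ is a holomorphic curve $t(\varepsilon)$ together with cusp forms $q_\varepsilon$ on $w_{t(\varepsilon)}(\Omega)$ that are holomorphic in $(\varepsilon,z)$.

The Jacobian of $w$ is $(1-|\beta|^2)|w_z|^2$. Changing variables in the pairing, we find that a covector $q$ at $t$ has coordinates
$$p_l=\iint_F (q\circ w)\,w_z^2\,\beta_l\,dx\,dy. \tag{8}$$

**Three deformations.** Fix a covector $q_0$ at $[\mu]$, and a holomorphic curve $(t(\varepsilon),q_\varepsilon)$ through it with tangent vector $v$. Write $w_\varepsilon=w_{t(\varepsilon)}$. Let $f_\varepsilon$ solve $\mathcal S(f_\varepsilon)=q_\varepsilon$ on $w_\varepsilon(\Omega)$, normalized to have the $2$-jet of the identity at a fixed point of $\Omega$. Then $f_\varepsilon$ is holomorphic in $\varepsilon$, and $f_0$ depends only on $q_0$. By (2),
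$$\mathcal S(f_\varepsilon\circ w_\varepsilon)=(q_\varepsilon\circ w_\varepsilon)\,(w_\varepsilon)_z^2+\mathcal S(w_\varepsilon). \tag{9}$$

Let $\kappa$ and $\lambda$ be the $\varepsilon$-derivatives at $0$ of the first and second terms on the right, and put $\nu=\sum dt_l(v)\,\beta_l$. Let $\chi^0$ be the cocycle of the quasi-Fuchsian groups $w_\varepsilon\Gamma^\mu w_\varepsilon^{-1}$. We have three deformations:

| | maps | domain | cocycle | variation of Schwarzian | variation of dilatation |
|---|---|---|---|---|---|
| (A) | $f_\varepsilon\circ w_\varepsilon$ | $\Omega$ | represents $d\mathcal Q(v)$ | $\kappa+\lambda$ | $\nu$ |
| (B) | $w_\varepsilon$ | $\Omega$ | $\chi^0$ | $\lambda$ | $\nu$ |
| (C) | $w_\varepsilon$ | $\Omega^*$ | $\chi^0$ | (not needed) | $0$ |

Condition (i) is clear. For (ii), use cusp coordinates in both the source and the target of $w_\varepsilon$; the terms of (9) do not depend on the Möbius coordinate in the target. On a half-plane where all the $\beta_l$ vanish, $w_\varepsilon$ is conformal and commutes with $z\mapsto z+1$. In the variable $e^{2\pi iz}$ it is an injective holomorphic map of a punctured disc, which extends over the puncture and fixes it. Hence $w_\varepsilon(z)-z$ is a power series in $e^{2\pi iz}$. It follows that $w_\varepsilon'\to1$ and $\mathcal S(w_\varepsilon)\to0$. In case (A), also $q_\varepsilon\circ w_\varepsilon\to0$, because $q_\varepsilon$ is a cusp form. This proves (ii) in all three cases.

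**Conclusion.** Take two tangent vectors $v_1,v_2$ at $q_0$. The Proposition applied to (A) gives
$$\mathcal Q^*\omega_G(v_1,v_2)=i\iint_F(\kappa_1\nu_2-\kappa_2\nu_1)\,dx\,dy+i\iint_F(\lambda_1\nu_2-\lambda_2\nu_1)\,dx\,dy .$$

The integrand in (8) has compact support in $F$, so we may differentiate under the integral to get $dp_l(v)=\iint_F\kappa\beta_l\,dx\,dy$. The first term above is therefore $i\,\omega(v_1,v_2)$.

For the second term, apply the Proposition to (B) and then to (C):
$$i\iint_F(\lambda_1\nu_2-\lambda_2\nu_1)\,dx\,dy=\omega_G(\chi_1^0,\chi_2^0)=0. \tag{10}$$
Hence $\mathcal Q^*\omega_G=i\,\omega$ at the arbitrary point $([\mu],q_0)$. $\blacksquare$

## 5. Goldman's theorem for orbifolds

The corollary drawn in [T1] also follows. Let $\mathcal F:\mathcal T\to\mathcal K$ send a point to its Fuchsian representation. For real tangent vectors represented by harmonic Beltrami differentials $\mu_1,\mu_2$ on $\mathbb H$, the Weil–Petersson form is
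$$\omega_{WP}=\frac i2\iint_F(\mu_1\bar\mu_2-\bar\mu_1\mu_2)\,y^{-2}\,dx\,dy .$$

**Corollary** ([G], [T1]). $\mathcal F^*\omega_G=\omega_{WP}$.

*Proof.* Neither $\mathcal F$ nor $\omega_{WP}$ depends on the base point, so we may work at the origin. Represent a tangent vector by a smooth $\nu$ on $\mathbb H$ that vanishes near the cusps, and put $\nu^*(z)=\overline{\nu(\bar z)}$ on $\mathbb H^*$. As in §4, the normalized maps with dilatation $\varepsilon(\nu+\nu^*)$ form a deformation on $\mathbb H$. For real $\varepsilon$ it is the Fuchsian deformation.

The first variation of a quasiconformal map is linear in the dilatation. So $\varphi=\lambda+\lambda^*$, where $\lambda$ comes from $\nu$ as in §4 and $\lambda^*$ comes from $\nu^*$. The classical formulas for the first variation and for the harmonic representative $\mu$ of $\nu$ [A, Chapters V–VI] give
$$\lambda^*(z)=-\frac6\pi\iint_{\mathbb H^*}\frac{\nu^*(\zeta)}{(\zeta-z)^4}\,d^2\zeta=-\tfrac12\,y^{-2}\,\overline{\mu(z)} .$$
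This is a cusp form, so it has the same pairing with a Beltrami differential as with its harmonic representative. The Proposition and (10) now give
$$\mathcal F^*\omega_G=i\iint_F(\lambda_1^*\mu_2-\lambda_2^*\mu_1)\,dx\,dy=\omega_{WP}.\qquad\square$$
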